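\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{Cahn--Hilliard systems with fixed data\\ and no asymptotic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cahn--Hilliard system with the quartic double well potential is considered as the gradient coefficient tends to zero, all data being fixed. It is proved that the solutions need not converge, even in the sense of distributions. In three dimensions and without sources, this happens for a $C^{1,1}$ initial datum which never enters the spinodal interval: one subsequence tends to the solution of the forward parabolic diffusion equation, while another one has a different limit. In the presence of a source, convergence fails in every dimension for data of class $C^\infty$.

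\vspace{2mm}
\noindent\textbf{Key words:}~~Cahn--Hilliard system, forward-backward diffusion, singular limit, non-convergence, nucleation, blow-up.

\vspace{2mm}
\noindent\textbf{AMS (MOS) subject classification:} 35K25, 35B25, 35B44, 35K65, 82C26.
\end{abstract}

\section{Introduction}

This paper deals with the question whether the solutions of the Cahn--Hilliard system
\begin{gather}
\frac{\partial u}{\partial t}-\Delta\mu=g,\quad \mu=-\eps^2\Delta u+u^3-u
\quad\hbox{in }Q:=\Omega\times(0,T),\label{CH1}\\
u(0)=u_0\quad\hbox{in }\Omega,\label{CH2}
\end{gather}
have a limit as $\eps\searrow0$. Here $\Omega\subset\R^d$ is a bounded domain with boundary $\Gamma$, and the data $u_0$ and $g$ do not depend on $\eps$. On $\Sigma:=\Gamma\times(0,T)$ we prescribe one of the conditions
\begin{gather}
u=u_\Gamma,\quad \mu=u_\Gamma^3-u_\Gamma,\label{Dir}\\
\partial_{\boldsymbol\nu}u=\partial_{\boldsymbol\nu}\mu=0,\label{Neu}
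\end{gather}
where $u_\Gamma$ is a constant. The formal limit is the nonlinear diffusion problem
\begin{equation}
\frac{\partial u}{\partial t}-\Delta(u^3-u)=g\quad\hbox{in }Q,\qquad u(0)=u_0\quad\hbox{in }\Omega.\label{ND}
\end{equation}
It is backward parabolic in the spinodal interval $|u|<u_*:=1/\sqrt3$ and forward parabolic for $|u|>u_*$.

Colli and Fukao \cite{CF} proved convergence and error estimates when $u^3-u$ is replaced by a maximal monotone graph plus a perturbation that vanishes with $\eps$. Unbounded domains and Robin conditions are treated in \cite{FKY,FM}. For a fixed double well, formal asymptotics lead to a Stefan problem \cite{Peg}. Bellettini, Bertini, Mariani and Novaga \cite{BBMN} proved convergence to a Stefan problem for $d=1$ and energetically well-prepared data. They also pointed out, on numerical grounds, that different $\eps$-dependent approximations of $u_0$ should give different limits.

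For fixed data, it is natural to hope that the limit exists and can serve as the definition of the solution to \eqref{ND}. This idea goes back to a conjecture of De Giorgi on the fourth order regularization of the Perona--Malik equation. We refer to Caselli, Freguglia and Picenni \cite{CFP} for that conjecture, its variants and recent results in one dimension. Bellettini, Fusco and Guglielmi \cite{BFG} proposed a candidate limit for nonconvex potentials and examined it numerically.

Our main objective is to show that the limit of \eqref{CH1}--\eqref{CH2} does not exist in general. To our knowledge, no such example was available for the double well. In Theorem~2.2 we have $d=3$, $g=0$, $u_0\in C^{1,1}$, and $u_0>u_*$ except at one point. Thus the potential is convex on the range of $u_0$, and \eqref{ND} has a solution which stays in the forward region. Nevertheless, only a subsequence converges to it. In Theorem~2.3 we allow a source, as in \cite{CF}, and obtain an example with $C^\infty$ data and Neumann conditions in every dimension. The case of a $C^\infty$ datum with $g=0$ is left open, and we make no claim about the Perona--Malik equation.

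Let us describe the mechanism behind Theorem~2.2. Near a point where $u_0$ touches $u_*$ quadratically, on the length scale $\sqrt\eps$, the system reduces to the Sivashinsky equation $\partial_tv=\Delta(v^2-\Delta v)$. This has the solutions
\[
v=\frac{|y|^2}{20\tau}-\delta\tau^{-3/5},\qquad \tau:=\frac1{20}-t,\quad y\in\R^3 .
\]
The natural size of $v$ is $\tau^{-1/2}$, and $3/5>1/2$. Hence the steepening parabola amplifies a small negative shift. We show that a slowly decaying negative tail, which is compatible with $v(0)\ge0$, has the same effect and leads to blow-up before $t=1/20$. Blow-up for this equation was studied in \cite{NC,BB}; the point here is to reach it from nonnegative data. We then prove that the microscopic blow-up forces a macroscopic deviation from the solution of \eqref{ND}. The perturbation acts only on the values of $\eps$ that match its size, so we can repeat it along a sparse sequence of scales.

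The paper is arranged as follows. Section~2 contains the statements. In Section~3 we construct approximate solutions and derive differential inequalities for the relative energy. The blow-up is established in Section~4, and Theorem~2.2 is proved in Section~5. Section~6 is devoted to Theorem~2.3, and Section~7 to an auxiliary lemma. Here is the list of contents.

\begin{itemize}\itemsep0pt
\item[1.] Introduction
\item[2.] Non-convergence results
 \begin{itemize}\itemsep0pt
 \item[2.1.] Notation
 \item[2.2.] Solution of the Cahn--Hilliard system
 \item[2.3.] Non-convergence theorems
 \end{itemize}
\item[3.] Uniform estimates
 \begin{itemize}\itemsep0pt
 \item[3.1.] Approximate solutions
 \item[3.2.] Estimates for the relative energy
 \end{itemize}
\item[4.] Blow-up for the rescaled problem
\item[5.] Proof of the first non-convergence theorem
\item[6.] The case of smooth data
\item[7.] Appendix
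\end{itemize}

\section{Non-convergence results}

\subsection{Notation}

We set $H:=L^2(\Omega)$. In the case \eqref{Dir} we let $V:=H^1_0(\Omega)$. In the case \eqref{Neu} the data and $u$ will have zero mean value, and $V$ is the corresponding subspace of $H^1(\Omega)$. The norm of $V$ is $|\nabla z|_H$, and $|\cdot|_*$ is the norm of the dual space $V^*$. We also put ${\mathcal X}:=C([0,T];V^*)$ and $z^\pm:=\max\{\pm z,0\}$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Solution of the Cahn--Hilliard system}

We call (P)$_\eps$ the problem \eqref{CH1}--\eqref{CH2} with \eqref{Dir} or \eqref{Neu}. The following facts are standard (see, e.g., \cite{Tem}).

\paragraph{Proposition~2.1.}
{\it Let $g\in L^2(0,T;H)$ and $u_0\in H^1(\Omega)\cap L^4(\Omega)$, with trace $u_\Gamma$ in the case \eqref{Dir}. Then {\rm (P)}$_\eps$ has a unique weak solution $(u_\eps,\mu_\eps)$. It is smooth if $d\le3$ and the domain and data are smooth and compatible. The quantity
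\begin{equation}
|u_\eps|_{H^1(0,T;V^*)\cap L^\infty(0,T;L^4(\Omega))}+\eps|\nabla u_\eps|_{L^\infty(0,T;H)}+|\nabla\mu_\eps|_{L^2(Q)}\label{energy}
\end{equation}
is bounded in terms of the norms of the data, uniformly in $\eps\in(0,1]$. For fixed $\eps$, the map $(u_0,g)\mapsto u_\eps$ is Lipschitz continuous from $V^*\times L^2(0,T;V^*)$ to ${\mathcal X}$.}

\medskip
The bound is the energy estimate. The last assertion follows from the monotonicity of $u^3$ and from $|z|_H^2\le|\nabla z|_H|z|_*$. By \eqref{energy} and the Ascoli theorem, $\{u_\eps\}$ is relatively compact in ${\mathcal X}$.

\subsection{Non-convergence theorems}

\paragraph{Theorem~2.2.}
{\it Let $\Omega\subset\R^3$ be a ball centered at the origin, $g=0$ and $\delta>0$. There exist $T>0$, $u_\Gamma>u_*$ and a radial function $u_0\in C^{1,1}(\overline\Omega)\cap C^\infty(\overline\Omega\setminus\{0\})$, equal to $u_\Gamma$ near $\Gamma$, with
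\[
u_0(0)=u_*,\qquad u_0>u_*\ \hbox{ in }\overline\Omega\setminus\{0\},\qquad |u_0-u_*|_{C^{1,1}(\overline\Omega)}\le\delta,
\]
such that the solutions of \eqref{CH1}--\eqref{Dir} have no limit in ${\mathcal D}'(Q)$ as $\eps\searrow0$. More precisely, there are two sequences $\eps_n',\eps_n\to0$ such that
\begin{equation}
u_{\eps_n'}\to\bar u,\quad u_{\eps_n}\to\tilde u\quad\hbox{strongly in }{\mathcal X},\qquad \tilde u\ne\bar u.\label{two}
\end{equation}
The function $\bar u$ is a Lipschitz continuous solution of \eqref{ND} with $\bar u\ge u_*$ in $Q$ and $\bar u=u_\Gamma$ on $\Sigma$.}

\paragraph{Theorem~2.3.}
{\it Let $d\ge1$, $\Omega=(0,\pi)^d$, $T=1$ and $u_0=0$. There exists $g\in C^\infty(\overline Q)$, with zero mean value at every time, such that the solutions of \eqref{CH1}, \eqref{CH2}, \eqref{Neu} have no limit in ${\mathcal D}'(Q)$. More precisely, \eqref{two} holds, where $\bar u\in C^\infty(\overline Q)$ solves \eqref{ND} with $\partial_{\boldsymbol\nu}\bar u=0$ on $\Sigma$.}

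\section{Uniform estimates}

In this section and in Section~5 we take $\Omega=\{|x|<2\}\subset\R^3$, which is no restriction by scaling. For a small parameter $\lambda\in(0,1]$ we write
\begin{equation}
u(x,t)=u_*+\sqrt3\,\lambda\,v(x,3\lambda t),\qquad u_\Gamma:=u_*+\sqrt3\,\lambda.\label{scal}
\end{equation}
We rename $\eps^2/(3\lambda)$ as $\eps^2$, and we keep the symbols $t$, $T$, $\mu$ for the new time variable, final time and chemical potential. The system becomes
\begin{equation}
\partial_tv=\Delta\mu,\quad \mu=-\eps^2\Delta v+f(v)\quad\hbox{in }Q,\qquad v=1,\quad\mu=f(1)\quad\hbox{on }\Sigma,\label{Pv}
\end{equation}
where $f(v):=v^2+\lambda v^3$. We assume that $T<1/20$ and set
\[
A(t):=\frac1{1-20t},\qquad \omega(x):=|x|^2+\eps .
\]

A radial function $\theta\in C_c^\infty(\R^3\setminus\{0\})$ is called \emph{admissible} if $0\le\theta\le1/2$ and $|x|^j|D^j\theta|\le1$ for $j=1,\dots,4$. This property is preserved by dilations and by sums with disjoint supports. Fix a radial $\psi\in C^\infty(\overline\Omega)$ such that $\psi=|x|^2$ for $|x|\le1$, $1\le\psi\le|x|^2$ for $|x|\ge1$, and $\psi=1$ near $\Gamma$. Our class of smooth initial data is
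\[
{\mathcal A}:=\bigl\{(1-\theta)\psi:\ \theta\hbox{ admissible and supported in }\{|x|<1\}\bigr\}.
\]

\subsection{Approximate solutions}

\paragraph{Lemma~3.1.}
{\it There exist $\lambda_0>0$ and $K\ge1$, depending only on $T$, with the following property. For $\lambda\le\lambda_0$ and $v_0\in{\mathcal A}$, there are radial functions $\bar v,v_1\in C^\infty(\overline Q)$ solving
\begin{gather*}
\partial_t\bar v=\Delta f(\bar v),\qquad \bar v=1\ \hbox{ on }\Sigma,\qquad \bar v(0)=v_0,\\
\partial_tv_1=\Delta\bigl(f'(\bar v)v_1-\Delta\bar v\bigr),\qquad f'(\bar v)v_1=\Delta\bar v\ \hbox{ on }\Sigma,\qquad v_1(0)=0.
\end{gather*}
Moreover, $\bar v=A(t)|x|^2+O(|x|^4)$ and}
\begin{equation}
K^{-1}|x|^2\le\bar v\le K|x|^2,\quad|\partial_t\bar v|\le K|x|^2,\quad|\nabla\bar v|+|\nabla\partial_t\bar v|\le K.\label{vbar}
\end{equation}

\paragraph{Proof.}
Add $s\in(0,1)$ to the initial and boundary values of the first problem. It then has a smooth solution $v^s\ge s$. Put $\ell(x):=(|x|^2+s)^{1/2}$. For small $c$, the function $c\ell^2$ is a subsolution. Since $\Delta\ell^4\le20\ell^2$ and $\Delta\ell^6\le210\ell^2$, the function $A_\lambda(t)\ell^2$ is a supersolution if
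\[
A_\lambda'=20A_\lambda^2+210\lambda A_\lambda^3,\qquad A_\lambda(0)=1.
\]
For small $\lambda$ we have $A_\lambda\le2A$ on $[0,T]$. Hence $c\ell^2\le v^s\le C\ell^2$.

If $s$ is so small that $v_0=|x|^2$ for $|x|^2\le s$, then $|D^jv_0|\le C\ell^{2-j}$ for $j\le4$, with an absolute constant. For $|x_0|\le1$ and $\ell_0:=\ell(x_0)$, the function $\ell_0^{-2}v^s(x_0+\ell_0y,t)$ solves a uniformly parabolic equation in $\{|y|<1/4\}$, with initial value bounded in $C^4$. For $|x|\ge1/2$ the equation itself is uniformly parabolic. The H\"older and Schauder estimates \cite{LSU} therefore give $|D^jv^s|\le C\ell^{2-j}$ for $j\le3$, with $C$ depending only on $T$. In the limit $s\searrow0$, this yields \eqref{vbar}.

Higher derivatives are estimated by Oleinik's argument \cite{OR}, with constants that may depend on $v_0$ but not on $s$. Put $a:=f'(v^s)$ and note that $|\nabla v^s|^2\le Ca$. If $j\ge3$ and the derivatives of order less than $j$ are bounded, then $z:=D^jv^s$ satisfies
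\[
|\partial_tz-a\Delta z|\le C\bigl(\sqrt a\,|\nabla z|+|z|+1\bigr),
\quad\hbox{whence}\quad(\partial_t-a\Delta)|z|^2\le C(|z|^2+1).
\]
As $z$ is bounded for $|x|\ge1$, the maximum principle bounds it in $Q$. Thus $v^s$ converges, along a subsequence, to a smooth solution $\bar v$. The same argument, starting from $j=0$, applies to the linear problem with $f'(\bar v)+s$ in place of $f'(\bar v)$, and gives $v_1$. All compatibility conditions hold because $v_0$ is constant near $\Gamma$. Finally, the coefficient of $|x|^2$ in the Taylor expansion of $\bar v$ solves $A'=20A^2$, $A(0)=1$. \hfill$\Box$

\paragraph{Lemma~3.2.}
{\it Let $\lambda\le\lambda_0$ and $v_0\in{\mathcal A}$. There exists $\bar\eps=\bar\eps(v_0,\lambda)>0$ such that, for $\eps\le\bar\eps$, there are smooth radial functions $w,\bar\mu,q$ with
\[
\partial_tw=\Delta\bar\mu,\quad\bar\mu=-\eps^2\Delta w+f(w)-q\quad\hbox{in }Q,\qquad w=1,\quad\bar\mu=f(1)\quad\hbox{on }\Sigma,
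\]
$w(0)=v_0$, and}
\begin{gather}
|w-\bar v|+|\partial_t(w-\bar v)|+\bigl|\nabla\partial_t(\bar\mu-f(\bar v))\bigr|\le\eps^{3/2},\qquad
\bigl|\bar v-A|x|^2\bigr|\le\eps^{-1/2}|x|^4,\label{w}\\
|q|\le\omega^2,\qquad\int_\Omega\frac{q^2+|\partial_tq|^2}{\omega}\,dx\le\eps^{19/4}.\label{q}
\end{gather}

\paragraph{Proof.}
Take a smooth $\chi$ with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$, and put $\chi_\eps(x):=\chi((2-|x|)/\eps)$. Define
\[
w:=\bar v+\eps^2\chi_\eps v_1,\qquad\bar\mu:=f(\bar v)+\eps^2\bigl(f'(\bar v)v_1-\Delta\bar v\bigr)+\nu,
\]
where $\Delta\nu=\eps^2(\chi_\eps-1)\partial_tv_1$ and $\nu=0$ on $\Gamma$. Integration in the radial variable gives $|\nu|+\eps|\nabla\nu|\le C\eps^4$, and the same holds for $\partial_t\nu$. Hence $q$ and $\partial_tq$ are $O(\eps^2)$ for $|x|>2-\eps$ and $O(\eps^4)$ elsewhere. The integral in \eqref{q} is thus $O(\eps^5)$, and the first sum in \eqref{w} is $O(\eps^2)$. All the assertions follow for small $\eps$. \hfill$\Box$

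\subsection{Estimates for the relative energy}

Let $(v,\mu)$ solve \eqref{Pv} with an initial value in ${\mathcal A}$, possibly different from $v_0$. We set
\[
r:=v-w,\qquad p:=\mu-\bar\mu,\qquad a:=f'(w),\qquad b:=1+3\lambda w.
\]
Then $r=p=0$ on $\Sigma$ and
\begin{equation}
\partial_tr=\Delta p,\qquad p=-\eps^2\Delta r+ar+br^2+\lambda r^3+q.\label{rp}
\end{equation}
We introduce the functions of time
\begin{gather*}
E:=\int_\Omega\bigl(\eps^2|\nabla r|^2+ar^2\bigr)dx,\qquad D:=|\nabla p|_H^2,\qquad N:=|r|_*^2+\eps^{9/2},\\
Y:=-\frac E2-\int_\Omega\Bigl(\frac b3r^3+\frac\lambda4r^4+qr\Bigr)dx .
\end{gather*}
Thus $-Y$ is the energy of $v$ relative to $w$. From now on, unless otherwise stated, constants depend only on $T$, and $\bar\eps$ is reduced when necessary.

We have $|a|+|\partial_tw|\le C\omega$ and $a\ge2K^{-1}|x|^2-2\eps^{3/2}$. The Heisenberg inequality $3\eps|r|_H^2\le\int_\Omega(\eps^2|\nabla r|^2+|x|^2r^2)dx$ and \eqref{q} then imply that
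\begin{equation}
\int_\Omega\bigl(\eps^2|\nabla r|^2+\omega r^2\bigr)dx\le CE,\qquad
\int_\Omega\bigl(|q|+|\partial_tq|\bigr)|r|\,dx\le C\eps^{19/8}E^{1/2}.\label{coer}
\end{equation}
From \eqref{rp} we obtain the identities
\begin{align}
\frac12N'&=-\int_\Omega pr\,dx=3Y+\frac E2-\frac\lambda4\int_\Omega r^4dx+2\int_\Omega qr\,dx,\label{vir}\\
Y'&=D-\int_\Omega\partial_tw\,(br^2+\lambda r^3)\,dx-\int_\Omega\partial_tq\,r\,dx\label{Y1}\\
&=D-\int_\Omega\partial_tw\,(p-q)\,dx+\int_\Omega\partial_t\bar\mu\,r\,dx.\label{Y2}
\end{align}
For the last one, we expressed $br^2+\lambda r^3$ by means of \eqref{rp} and used the equation for $\bar\mu$. Note that $\bar\mu-f(1)$ and $\partial_t\bar\mu$ are bounded in $V$.

\paragraph{Lemma~3.3.}
{\it If $v(0)=v_0$, then $v\to\bar v$ in $C([0,T];H)$ as $\eps\searrow0$.}

\paragraph{Proof.}
By \eqref{coer} and the Gagliardo--Nirenberg inequality,
\[
\int_\Omega|r|^3dx\le C\eps^{-9/4}E^{3/2},\qquad\int_\Omega r^4dx\le C\eps^{-7/2}E^2 .
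\]
Hence, as long as $E\le\eps^{37/8}$, we have $-Y\ge E/4-C\eps^{19/4}$, and \eqref{Y1} gives $-Y'\le C(E+\eps^{19/4})$. Since $r(0)=0$, the Gronwall lemma yields $E\le C\eps^{19/4}$. By continuity, this bound holds on $[0,T]$ for small $\eps$. We conclude by \eqref{coer} and \eqref{w}. \hfill$\Box$

\medskip
To treat large $r$, we need a pointwise bound in terms of the chemical potential. We prove it by the rescaling method of \cite{GS}.

\paragraph{Lemma~3.4.}
{\it For every $M\ge1$ there exist $\lambda_M,C_M>0$ with the following property. Let $\lambda\le\lambda_M$, $\eps\le1$, $0<\kappa\le M$ and $m:=\omega+\kappa|x|^{-1/4}$. If a radial $r\in C^2(\overline\Omega)$ vanishes on $\Gamma$, $|r|_*\le1$, and
\[
\bigl|-\eps^2\Delta r+ar+br^2+\lambda r^3\bigr|\le Mm^2,\qquad|a|\le M\omega,\qquad|b-1|\le M\lambda,
\]
then $|r|\le C_Mm$ in $\Omega$.}

\paragraph{Proof.}
We may assume that $1/2\le b\le2$. Observe that $\eps^2\Delta m\le6m^2$ for $x\ne0$. At a positive maximum of $r-C_1m$ we would have $r^2/2-Mmr\le(M+6C_1)m^2$, which is impossible for large $C_1=C_1(M)$. The same reasoning applies to $z:=-r$, because $\lambda z^3-bz^2\ge z^2$ for $z\ge3/\lambda$. Therefore
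\begin{equation}
-C_1m\le z\le C_1m+3/\lambda.\label{KO}
\end{equation}

If the lemma fails, there is a sequence along which $\lambda\to0$ and $\max(z/m)\to\infty$. Let $x_0$ be a maximum point and set
\[
h:=z(x_0),\qquad\ell:=\eps h^{-1/2},\qquad Z(y):=h^{-1}z(x_0+\ell y).
\]
Since $h/m(x_0)\to\infty$, we have $\ell^2/\eps\to0$. Thus, for $y$ in a bounded set and $x=x_0+\ell y$, eventually
\[
m(x)/m(x_0)\le3+(|x_0|/|x|)^{1/4}.
\]
The right-hand side is locally bounded in $L^6$ as a function of $y$. Moreover, $-C_1m/h\le Z\le m/m(x_0)$, and by \eqref{KO} we may assume that $\lambda h\to\sigma\in[0,3]$. Hence $\Delta Z$ is locally bounded in $L^2$. A subsequence converges locally uniformly, up to the boundary, to a bounded solution of
\[
-\Delta Z=Z^2(1-\sigma Z),\qquad Z\ge0,\qquad Z(0)=1.
\]
By the maximum principle for bounded solutions, $\sigma Z\le1$, so $Z$ is superharmonic. There are three possibilities.
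\begin{itemize}
\item[(a)] $Z$ is defined in $\R^3$ and depends on one Cartesian variable. Being concave and bounded, it is constant, so $\sigma Z\equiv1$.
\item[(b)] $Z$ is defined in $\R^3$ and depends on the distance $\rho$ from a point. Then it is nonincreasing and tends to a zero of $Z^2(1-\sigma Z)$. The function $\rho Z$ is concave and positive, hence nondecreasing. If $Z\to0$, then $(\rho Z)''\le-c/\rho$ for large $\rho$, so $(\rho Z)'\to-\infty$, which is absurd. Again $\sigma Z\equiv1$.
\item[(c)] $Z$ is defined in a half-space, vanishes on its boundary and depends on the distance from it. Then it is concave and nondecreasing, so $\sigma Z\to1$ at infinity.
\end{itemize}
In all cases $\sigma>0$. A diagonal argument gives points $x_1$ with $\lambda z(x_1)>1/2$ and
\begin{equation}
\lambda m(x_1)\to0,\qquad \hbox{dist}(x_1,\Gamma)/(\eps\sqrt\lambda)\to\infty.\label{x1}
\end{equation}
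On the other hand, $|r|_*\le1$ implies that $z(x_2)\le C$ at some point with $1\le|x_2|\le3/2$. Hence $\lambda z(x_3)=1/2$ at a point with $|x_3|$ between $|x_1|$ and $|x_2|$, and $x_3$ also satisfies \eqref{x1}. We repeat the rescaling around $x_3$, this time using \eqref{KO} as the upper bound. The limit is of type (a) or (b), with $\sigma=1/2$ and $Z(0)=1$. This contradicts $\sigma Z\equiv1$. \hfill$\Box$

\paragraph{Lemma~3.5.}
{\it There exist $\lambda_1\in(0,\lambda_0]$ and $K_1\ge1$, depending only on $T$, with the following property. If $\lambda\le\lambda_1$ and $\eps\le\bar\eps$, then at every time with $|r|_*\le1$,
\begin{gather}
N'\le2\sqrt{DN},\qquad Y'\ge\frac9{10}D-K_1(N+|Y|),\label{I1}\\
D\ge\min\Bigl\{\frac{25Y^2}{4N},\,Y^{9/11},\,1\Bigr\}\quad\hbox{if }Y\ge K_1N.\label{I2}
\end{gather}
Moreover, $E\le C_\lambda(D+N+|Y|)$, where $C_\lambda$ also depends on $\lambda$.}

\paragraph{Proof.}
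The first inequality follows from $|\partial_tr|_*^2=D$. By \eqref{Y2}, we have $Y'\ge D-C\sqrt D-C$. Hence there is $M_1\ge1$ such that \eqref{I1} and \eqref{I2} hold when $D\ge M_1$. In this case the bound on $E$ follows from \eqref{energy}.

Let now $D\le M_1$. As $p$ is radial and vanishes on $\Gamma$, we have $p^2\le D/|x|$. By \eqref{q} and Lemma~3.4, with $\kappa\searrow D^{1/4}$, we obtain for small $\lambda$ that
\[
|r|\le C\bigl(\omega+(D/|x|)^{1/4}\bigr).
\]
The second term exceeds the first one only if $|x|^9\le D$. Therefore
\[
\int_\Omega r^4dx\le C\int_\Omega\omega r^2dx+C\int_{\{|x|^9\le D\}}\frac D{|x|}\,dx\le C\bigl(E+D^{11/9}\bigr).
\]
For small $\lambda$, \eqref{vir} and \eqref{coer} give
\begin{equation}
3Y+\frac E4\le\sqrt{DN}+N+C\lambda D^{11/9}.\label{key}
\end{equation}
This contains the bound on $E$. Next, by \eqref{Y1}, the inequality $\omega|r|^3\le\omega^2r^2+r^4$, and \eqref{key},
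\[
Y'\ge D-C\bigl(E+N+\lambda D^{11/9}\bigr)\ge D-C\bigl(\sqrt{DN}+N+|Y|+\lambda D\bigr).
\]
For small $\lambda$, the Young inequality yields \eqref{I1}. Finally, if $Y\ge4N$ and $\sqrt{DN}<5Y/2$, then \eqref{key} gives $Y\le4C\lambda D^{11/9}\le D^{11/9}$, and \eqref{I2} follows. \hfill$\Box$

\section{Blow-up for the rescaled problem}

In this section integrals are over $\R^3$. We denote by $(\cdot,\cdot)_*$ and $|\cdot|_*$ the inner product and norm of $\dot H^{-1}(\R^3)$, and we set ${\mathcal V}:=\{Z\in H^1(\R^3):|y|Z\in L^2(\R^3)\}$. By the Hardy inequality, ${\mathcal V}\subset\dot H^{-1}$.

\paragraph{Proposition~4.1.}
{\it There exist an admissible function $\theta$ and $T_0<1/20$ such that no radial $R\in L^2(0,T_0;{\mathcal V})\cap H^1(0,T_0;\dot H^{-1})$ satisfies $R(0)=-|y|^2\theta$ and, a.e.\ in $(0,T_0)$,}
\begin{equation}
(R',Z)_*+\int\nabla R\cdot\nabla Z\,dy+\int\bigl(2A|y|^2R+R^2\bigr)Z\,dy=0\quad\hbox{\it for all }Z\in{\mathcal V}.\label{inner}
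\end{equation}

The proof uses the sign of the Fourier transform, an idea which appears in \cite{MS}, and Kaplan's method \cite{Kap}. Since $R(0)$ vanishes at the origin, its transform necessarily changes sign. The main task is to control the part with the wrong sign.

\paragraph{Proof.}
We let $R$ be a solution and derive a contradiction for a suitable choice of $\theta$ and $T_0$.

\emph{Step 1: regularity and change of variables.}
By interpolation, $R\in C([0,T_0];L^2)$. Moreover,
\[
\int|R|Z^2dy\le C|R|_{L^2}|\nabla Z|_{L^2}^{7/4}|Z|_*^{1/4}.
\]
Hence, testing the equation for a difference quotient in time by the quotient itself and using the Gronwall lemma, we find that $R\in H^1(t,T_0;{\mathcal V})$ for all $t>0$. This justifies the energy identities below.

The problem is invariant under the scaling $\kappa^{-2}R(y/\kappa,t/\kappa^4)$, with the corresponding change of $A$. After a scaling and a translation in time, we may assume that $A=1/(20|t|)$ and that $t$ runs from $t(s_0)$ to $t(s_2+1)$, where $t(s):=-e^{-s}$. The initial value is then $-A|y|^2\theta$ with $\theta$ admissible. Any choice of $s_0<s_2$ corresponds to some $T_0<1/20$.

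We normalize the Fourier transform by $Z(y)=\int\widehat Z(k)e^{ik\cdot y}dk$. The function $F:=-\widehat R$ is real and radial, and it solves
\begin{equation}
|k|^{-2}\partial_tF-2A\Delta F+|k|^2F=F*F.\label{F}
\end{equation}
Writing $F(k,t)=|t|^{1/4}G(\xi,s)$ with $\xi=|t|^{1/4}k$ and $t=t(s)$, we obtain
\[
{\mathcal M}G:=|\xi|^{-2}\Bigl(\partial_sG-\frac14G-\frac14\xi\cdot\nabla G\Bigr)-\frac1{10}\Delta G+|\xi|^2G=G*G.
\]
For a function $\gamma=\gamma(s)$ we have
\begin{equation}
{\mathcal M}\bigl(\gamma|\xi|^{-\alpha}\bigr)=(\gamma'-\sigma_\alpha\gamma)|\xi|^{-\alpha-2}+\gamma|\xi|^{2-\alpha},\qquad\sigma_\alpha:=\frac{(\alpha-1)(2\alpha-5)}{20}.\label{pow}
\end{equation}
In particular, $\sigma_2=-1/20$, $\sigma_{8/3}=1/36$ and $\sigma_3=1/10$. Recall that $|\xi|^{-\alpha}*|\xi|^{-\beta}=C|\xi|^{3-\alpha-\beta}$ if $\alpha,\beta<3<\alpha+\beta$.

Comparison arguments are carried out in \eqref{F}, with test functions $J=(\pm F-\Phi)^+$, where $\Phi$ is a positive combination of powers of $|k|$. They are legitimate by the Hardy inequality, because $|\partial_t\Phi|+|k||\nabla\Phi|+|k|^2|\Delta\Phi|\le C|F|$ on $\{J>0\}$. We shall use that, for every $\delta>0$,
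\begin{equation}
\int(|\Theta|*|J|)\,|J|\,dk\le C\bigl(|J|_{L^2}^2+|J|_{L^{4/3}}^2\bigr)\le\delta\int|k|^2J^2dk+C_\delta\int|k|^{-2}J^2dk,\label{Young}
\end{equation}
where the constants depend on the norm of $\Theta$ in $L^1+L^2$. This follows from the Young and H\"older inequalities, by splitting $J$ into low and high frequencies.

\emph{Step 2: the initial value.}
Let $\phi(z)=c|z|^{-1/3}$ be the function with transform $|\xi|^{-8/3}$. Take radial $\chi,\zeta\in C_c^\infty(\R^3;[0,1])$ with $\chi=1$ near $0$, $\zeta(0)=1$ and $\widehat\zeta\ge0$. For $L\ge1$, we let $G(s_0)$ be the transform of
\[
e^{s_0/36}\phi(z)\bigl(1-\chi(z)\bigr)\zeta(z/L).
\]
Then $\theta$ is this function multiplied by $20|z|^{-2}$, with $z=|t(s_0)|^{-1/4}y$. It is admissible for all $L\ge1$ if $-s_0$ is large.

The function $|\xi|^{-8/3}*\widehat\zeta$ lies between $0$ and $C|\xi|^{-8/3}$, and differs from $|\xi|^{-8/3}$ by at most $C|\xi|^{-3}$. By scaling, the transform of $\phi\,\zeta(\cdot/L)$ has the same properties, with error $CL^{-1/3}|\xi|^{-3}$. Its convolution with $\widehat\chi$ is bounded by $C(1+|\xi|)^{-8/3}$. Hence there is an absolute constant $C_0\ge20$ such that
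\begin{equation}
\bigl(|\xi|^{-8/3}-C_0L^{-1/3}|\xi|^{-3}\bigr)^+-C_0|\xi|^{-2}\le e^{-s_0/36}G(s_0)\le C_0\bigl(|\xi|^{-8/3}+|\xi|^{-2}\bigr).\label{G0}
\end{equation}
We shall choose an intermediate time $s_1$, and then $s_2$, $s_0$ and $L$, in this order, with $s_0+1<s_1<s_2-1$.

\emph{Step 3: bound for early times.}
Put $\overline G:=C_0e^{s/36}(|\xi|^{-8/3}+|\xi|^{-2})$. By \eqref{pow},
\[
{\mathcal M}\overline G\ge C_0e^{s/36}\Bigl(\frac1{20}|\xi|^{-4}+1\Bigr),\qquad
\overline G*\overline G\le Ce^{s/18}\bigl(|\xi|^{-7/3}+|\xi|^{-1}\bigr).
\]
We can therefore fix an absolute constant $s_1$ such that
\begin{equation}
{\mathcal M}\overline G\ge\overline G*\overline G,\qquad3\,\overline G*|\xi|^{-2}\le\frac1{20}|\xi|^{-4}+1\qquad\hbox{for }s\le s_1.\label{s1}
\end{equation}
Let $\overline F$ correspond to $\overline G$ and put $J:=(|F|-\overline F)^+$. Testing by $(\pm F-\overline F)^+$ and adding, we get
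\[
\frac12\frac d{dt}\int|k|^{-2}J^2dk+\int|k|^2J^2dk\le\int\bigl((2\overline F+J)*J\bigr)J\,dk.
\]
By \eqref{G0}, \eqref{Young} and the Gronwall lemma, $J=0$. That is,
\begin{equation}
|G|\le\overline G\quad\hbox{for }s_0\le s\le s_1.\label{early}
\end{equation}

\emph{Step 4: bound for later times.}
In this step the constants depend on $s_2$, but not on $s_0$ or $L$. We claim that
\begin{equation}
|G|\le C|\xi|^{-8/3}+G_2\quad\hbox{for }s_1\le s\le s_2,\qquad G_2\hbox{ radial},\quad|G_2(s)|_{L^2}\le C.\label{late}
\end{equation}
The energy of $R$ is not bounded uniformly in $L$, so we first subtract the tail. Let $t_1:=t(s_1-1)$ and solve
\[
\partial_tF_1=2A|k|^2\Delta F_1,\qquad F_1(t_1)=\chi F(t_1).
\]
For radial functions this is a heat equation with drift in the variable $\log|k|$. Thus $F_1(k,t)$ is an average of $F_1(e^\eta k,t_1)$ with respect to a Gaussian measure in $\eta$ with bounded mean and variance. By \eqref{early}, $|F_1|\le C_j|k|^{-8/3}(1+|k|)^{-j}$ for every $j$. Consequently $|F_1*F_1|\le C_j|k|^{-7/3}(1+|k|)^{-j}$.

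Define $B$ by $\widehat B=-F_1$ and put $q:=B^2-\Delta B$. The function $B$ is continuous in time with values in ${\mathcal V}$, smooth for $t>t_1$, and it solves $\partial_tB=2A\Delta(|y|^2B)$. Since $|k|^{-4/3}$ is locally square integrable, the above bounds give
\[
|B|\le C,\qquad|\partial_tB|\le C(1+|y|^2),\qquad|\nabla q|_{L^2}\le C.
\]
The difference $S:=R-B$ satisfies $|S(t_1)|_*\le C$ and
\[
(S',Z)_*+\int\nabla S\cdot\nabla Z\,dy+\int\bigl(2(A|y|^2+B)S+S^2+q\bigr)Z\,dy=0.
\]
In analogy with Section~3, we put $D:=|S'|_*^2$, $N:=|S|_*^2+1$ and
\[
E:=\int\bigl(|\nabla S|^2+2(A|y|^2+B)S^2\bigr)dy,\qquad Y:=-\frac E2-\frac13\int S^3dy.
\]
Then $E\ge c|S|_{\mathcal V}^2-CN$. The choices $Z=S$ and $Z=S'$ yield
\begin{gather}
\frac12N'=-E-\int(S^3+qS)\,dy=3Y+\frac E2-\int qS\,dy,\label{virS}\\
Y'=D+\int qS'dy-\int\bigl(A'|y|^2+\partial_tB\bigr)S^2dy\ge D-C\sqrt D-C|S|_{\mathcal V}^2.\label{YS}
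\end{gather}

On $[t_1,t(s_1)]$, the function $\widehat S$ is bounded in $L^1+L^2$ by \eqref{early}. So \eqref{Young} controls $\int S^3dy$, and \eqref{virS} gives $N'+c|S|_{\mathcal V}^2\le CN$ there. Hence $N+|S|_{\mathcal V}+|Y|\le C$ at some time $t_2\in(t_1,t(s_1))$.

At all later times, \eqref{virS} gives $3Y+c|S|_{\mathcal V}^2\le\sqrt{DN}+CN$. Together with \eqref{YS}, this shows that \eqref{I1} holds for some $K_1$, and that $D\ge25Y^2/(4N)$ whenever $Y\ge K_1N$. We apply Lemma~A of the Appendix on $[t_2,t(s_2+1)]$. It follows that $N$ and $Y$ are bounded on $[t_2,t(s_2)]$, and that $D$ and $|S|_{\mathcal V}^2$ have bounded integrals there. Since $\frac d{dt}|S|_{L^2}^2\le2\sqrt D\,|S|_{\mathcal V}$, we get $|S|_{L^2}\le C$. This proves \eqref{late}.

\emph{Step 5: positivity.}
The mean of $|\xi-\xi'|^{-2}$ over the sphere $|\xi'|=\rho$ is
\[
\frac1{2\rho|\xi|}\log\frac{|\xi|+\rho}{\bigl||\xi|-\rho\bigr|},
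\]
and its norm in $L^2(\rho^2d\rho)$ is $C|\xi|^{-1/2}$. As $G_2$ is radial, \eqref{late} implies that
\[
\bigl(2|G|+|\xi|^{-2}\bigr)*|\xi|^{-2}\le C\bigl(|\xi|^{-5/3}+|\xi|^{-1/2}\bigr)\le C_2|\xi|^{-4}+1\quad\hbox{for }s_1\le s\le s_2,
\]
where $C_2$ depends only on $s_2$. Define
\[
\Psi:=\gamma(s)|\xi|^{-2},\qquad\gamma(s):=C_0\exp\bigl(s_0/36+C_2(s-s_1)^+\bigr),
\]
and choose $-s_0$ so large that $\gamma(s_2)\le1$. Then ${\mathcal M}\Psi\ge(2|G|+\Psi)*\Psi$ on $[s_0,s_2]$. Indeed, for $s\le s_1$ this follows from \eqref{pow}, \eqref{s1}, \eqref{early} and $\Psi\le\overline G$. For $s\ge s_1$ it follows from \eqref{pow} and the choice of $C_2$. Hence $U:=G+\Psi$ satisfies
\begin{equation}
{\mathcal M}U\ge U*U,\qquad U(s_0)\ge0.\label{U}
\end{equation}
We have $U*U\ge-2U^+*U^-$, and $U^+$ is bounded in $L^1+L^2$. Testing by the negative part and using \eqref{Young} as in Step~3, we infer that $U\ge0$ on $[s_0,s_2]$.

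\emph{Step 6: blow-up.}
By \eqref{pow} and \eqref{G0}, the function
\[
\underline G:=e^{s/36}\bigl(|\xi|^{-8/3}-C_0|\xi|^{-2}\bigr)-C_0L^{-1/3}e^{s_0/36+(s-s_0)/10}|\xi|^{-3}
\]
satisfies ${\mathcal M}\underline G\le0$ and $\underline G(s_0)\le U(s_0)$. It is negative outside a compact subset of $\R^3\setminus\{0\}$. Since $U\ge0$ and ${\mathcal M}U\ge0$, the weak maximum principle gives $U\ge\underline G$. Fix $\rho>0$ such that $|\xi|^{-8/3}-C_0|\xi|^{-2}\ge1$ for $\rho\le|\xi|\le2\rho$. For large $L$ we obtain
\begin{equation}
U\ge e^{s/36}-1\quad\hbox{for }\rho\le|\xi|\le2\rho,\quad s_0\le s\le s_2.\label{low}
\end{equation}

Let $\varphi:=\bigl[\bigl((|\xi|-\rho)(2\rho-|\xi|)\bigr)^+\bigr]^4$ and $I(s):=\int U\varphi|\xi|^{-2}d\xi$. Near the boundary of the annulus, $\Delta\varphi$ is positive and dominates $|\nabla\varphi|$. Testing \eqref{U} by $\varphi$ therefore gives
\[
I'\ge\int(U*U)\varphi\,d\xi-CI.
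\]
If $|\xi|,|\xi'|\in[\rho,2\rho]$, then $|\xi+\xi'|$ covers $[\rho,2\rho]$ as the angle between $\xi$ and $\xi'$ varies. So the angular mean of $\varphi(\xi+\xi')$ is positive, and by continuity it is bounded below. As $U$ is radial and nonnegative, we conclude that $I'\ge cI^2-CI$, with absolute constants. By \eqref{low}, we can choose $s_2$, independently of $s_0$ and $L$, so large that this inequality forces $I$ to blow up between $s_2-1$ and $s_2$. This contradicts the boundedness of $R$ in $L^2$. \hfill$\Box$

\section{Proof of the first non-convergence theorem}

Let $\theta$ and $T_0$ be given by Proposition~4.1. We fix $T\in(T_0,1/20)$ and $\lambda\in(0,\lambda_1]$. Constants may now depend on $\lambda$. We write ${\mathcal S}_\eps v_0$ for the solution of \eqref{Pv} with initial value $v_0$, and ${\mathcal S}_0v_0:=\bar v$. For $v_0\in{\mathcal A}$ and small $\eps$, the function
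\[
v_0^{\eps}:=v_0-|x|^2\theta(x/\sqrt\eps)
\]
also belongs to ${\mathcal A}$, and $v_0^\eps\to v_0$ uniformly as $\eps\searrow0$.

\paragraph{Proposition~5.1.}
{\it There exists $c_*>0$ such that, for every $v_0\in{\mathcal A}$,}
\[
\liminf_{\eps\searrow0}|{\mathcal S}_\eps v_0^\eps-{\mathcal S}_0v_0|_{\mathcal X}>c_*.
\]

\paragraph{Proof.}
Otherwise there is a sequence of pairs $(v_0,\eps)$, with $\eps\to0$, $\eps\le\bar\eps(v_0,\lambda)$ and $v_0^\eps\in{\mathcal A}$, along which $r\to0$ in ${\mathcal X}$. Here we use the notation of Section~3 with $v={\mathcal S}_\eps v_0^\eps$. By \eqref{energy}, $r$ is bounded in $L^\infty(0,T;L^4(\Omega))$ and $D$ is bounded in $L^1(0,T)$. By scaling and \eqref{coer},
\begin{equation}
N(0)+|Y(0)|\le C\eps^{9/2}.\label{init}
\end{equation}

\emph{Step 1: $r\to0$ in $L^3(Q)$.}
We use monotone test functions, as in \cite[Section~4]{BBMN}. Put $z:=v+1/\lambda$, so that $f(v)=\lambda v^2z$. For $0\le\varphi\in C_c^\infty(\Omega)$, we test the second equation in \eqref{Pv} by $\pm\varphi z^\pm$. In view of \eqref{energy},
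\begin{equation}
\pm\int_\Omega\varphi\mu z^\pm dx\ge\lambda\int_\Omega\varphi v^2(z^\pm)^2dx-C_\varphi\eps.\label{mon}
\end{equation}
Consider any sequence of times at which $D$ stays bounded. Along a subsequence, $\mu\to\mu_0$ strongly in $H$ and $z^\pm$ converge weakly in $H$. The limit of $z^+$ is at least $1/\lambda$, because $r\to0$ weakly. Hence \eqref{mon} with the upper sign gives $\mu_0\ge0$. With the lower sign it then gives $z^-\to0$ in $H$, since $v^2\ge1$ where $z<0$ and $z$ is bounded in $L^4(\Omega)$. As the set $\{D>M\}$ has measure at most $C/M$, we conclude that $z^-\to0$ in $L^2(Q)$.

Next, $\int_0^Tp\,dt\to0$ in $V$, by the first equation in \eqref{rp}. We test the second one by $\varphi$ and note that $br^2+\lambda r^3=\lambda r^2(2w+z)$. It follows that
\[
\int_Q\varphi r^2(2w+z)\,dx\,dt\to0 .
\]
Since $z^-\to0$ in $L^2(Q)$, \eqref{vbar} and \eqref{w} give $\int_Q\varphi|x|^2r^2dx\,dt\to0$. Thus $r\to0$ in measure, hence in $L^3(Q)$.

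\emph{Step 2: $Y\to0$.}
We have
\[
\int_\Omega\partial_tw\,p\,dx=\int_\Omega(\bar\mu-f(1))\,\partial_tr\,dx=\frac d{dt}\int_\Omega(\bar\mu-f(1))\,r\,dx-\int_\Omega\partial_t\bar\mu\,r\,dx.
\]
So \eqref{Y2} and \eqref{init} show that $Y(t)=\int_0^tD\,ds+o(1)$, uniformly in $t$. On the other hand, $Y\le C\int_\Omega|r|^3dx+o(1)$ by definition. Integrating in time and using Step~1, we find that $\int_0^T(T-t)D\,dt\to0$. Therefore $Y\to0$ uniformly on $[0,T_1]$, where $T_1:=(T_0+T)/2$.

\emph{Step 3: passage to the rescaled problem.}
By Lemma~3.5 and Step~2, Lemma~A applies on $[0,T_1]$. With \eqref{init} and the bound on $E$ in Lemma~3.5, it gives
\[
\int_0^{T_0}(D+E)\,dt\le C\eps^{9/2}.
\]
Define $R_\eps(y,t):=\eps^{-1}r(\sqrt\eps\,y,t)$ and $P_\eps(y,t):=\eps^{-2}p(\sqrt\eps\,y,t)$, extended by zero to $\R^3$. Then $R_\eps$ is bounded in $L^2(0,T_0;{\mathcal V})$ and $P_\eps$ is bounded in $L^2(0,T_0;\dot H^1)$. Moreover, $R_\eps(0)=-|y|^2\theta$, and for $|y|<2/\sqrt\eps$,
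\[
\partial_tR_\eps=\Delta P_\eps,\qquad P_\eps=-\Delta R_\eps+\frac a\eps R_\eps+bR_\eps^2+\lambda\eps R_\eps^3+\frac q{\eps^2}.
\]
Testing the first equation by $R_\eps$, we bound $R_\eps$ in $L^\infty(0,T_0;L^2)$, hence in $L^{10/3}(\R^3\times(0,T_0))$. By the Aubin--Lions lemma, a subsequence converges locally in $L^3$. By \eqref{w}, $a/\eps\to2A|y|^2$ and $b\to1$ locally uniformly. By \eqref{q}, $q/\eps^2\to0$ locally in $L^2$. The limits thus satisfy
\[
\partial_tR=\Delta P,\qquad P=-\Delta R+2A|y|^2R+R^2\qquad\hbox{in }\R^3\times(0,T_0).
\]
Hence $R\in L^2(0,T_0;{\mathcal V})\cap H^1(0,T_0;\dot H^{-1})$ is a radial solution of \eqref{inner} with $R(0)=-|y|^2\theta$. This contradicts Proposition~4.1. \hfill$\Box$

\paragraph{Proof of Theorem~2.2.}
Since $f$ is increasing on $[0,\infty)$, the map ${\mathcal S}_0$ is nonexpansive on ${\mathcal A}$, from $V^*$ to ${\mathcal X}$. We construct $v^{(n)}\in{\mathcal A}$ by induction, starting from $v^{(1)}:=\psi$. Given $v^{(n)}$, Lemma~3.3 provides $\eps_n'\le1/n$ with
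\[
|{\mathcal S}_{\eps_n'}v^{(n)}-{\mathcal S}_0v^{(n)}|_{\mathcal X}\le1/n.
\]
Let $L_n\ge1$ be a Lipschitz constant of ${\mathcal S}_\eps$ for all the values of $\eps$ selected so far. By Proposition~5.1, we can choose $\eps_n\le1/n$ so small that $v^{(n+1)}:=v^{(n)}-|x|^2\theta(x/\sqrt{\eps_n})$ belongs to ${\mathcal A}$ and
\[
|{\mathcal S}_{\eps_n}v^{(n+1)}-{\mathcal S}_0v^{(n)}|_{\mathcal X}\ge c_*,\qquad L_n|v^{(n+1)}-v^{(n)}|_*\le2^{-n}.
\]

The set ${\mathcal A}$ is bounded in $C^2(\overline\Omega)$, and the supports of the increments shrink to the origin. Thus $v^{(n)}$ converges to some $v_0\in C^{1,1}(\overline\Omega)\cap C^\infty(\overline\Omega\setminus\{0\})$ with $\psi/2\le v_0\le\psi$. Its $C^{1,1}$ norm is bounded by an absolute constant. Moreover, ${\mathcal S}_0v^{(n)}$ converges in ${\mathcal X}$ to a function $\bar v$. By \eqref{vbar}, it is a nonnegative Lipschitz solution of $\partial_t\bar v=\Delta f(\bar v)$ with $\bar v(0)=v_0$ and $\bar v=1$ on $\Sigma$.

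By construction,
\[
|{\mathcal S}_{\eps_n'}v_0-{\mathcal S}_{\eps_n'}v^{(n)}|_{\mathcal X}\le2^{1-n},\qquad
|{\mathcal S}_{\eps_n}v_0-{\mathcal S}_{\eps_n}v^{(n+1)}|_{\mathcal X}\le2^{-n}.
\]
Hence ${\mathcal S}_{\eps_n'}v_0\to\bar v$ in ${\mathcal X}$. By compactness, a subsequence of ${\mathcal S}_{\eps_n}v_0$ converges in ${\mathcal X}$, and its limit has distance at least $c_*$ from $\bar v$. We return to $u$ by \eqref{scal}. Since $\lambda$ can be taken arbitrarily small, the theorem follows. \hfill$\Box$

\section{The case of smooth data}

In this section we prove Theorem~2.3. By uniqueness, it suffices to consider data depending only on $x=x_1$ and $t$. The functions $u$, $w$, $\phi$, $\psi$ below are smooth, even, $2\pi$-periodic and of zero mean value in $x$. We set
\[
g[w]:=w_t-(w^3-w)_{xx}.
\]
We say that $(u,w)$ is an \emph{$\eps$-pair} if $u$ solves \eqref{CH1} with $g=g[w]$. Writing $w-u=\eps^2\psi_{xx}$ and integrating twice, we see that this is equivalent to
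\begin{equation}
u_{xx}=\psi_t+\psi_{xx}-\Pi\bigl(3u^2\psi_{xx}+3\eps^2u\psi_{xx}^2+\eps^4\psi_{xx}^3\bigr),\label{flat}
\end{equation}
where $\Pi$ subtracts the mean value. Thus small $\eps$-pairs are parametrized by the free function $\psi$, as for flat systems in control theory.

\paragraph{Lemma~6.1.}
{\it Let $\tau\in(0,1)$, $j\in\mathbb N$ and $\eta>0$. There exists $\delta>0$ with the following property. Let $\eps\le1$, and let $(u,w)$ be an $\eps$-pair on $[0,1]$ such that $u$ and $\eps^{-2}(w-u)$ have $C^{j+2}$ norm at most $\delta$ for $t\le\tau/2$. Then there is an $\eps$-pair which vanishes near $t=0$, coincides with $(u,w)$ for $t\ge\tau/2$, and has $C^j$ norm at most $\eta$ for $t\le\tau/2$.}

\paragraph{Proof.}
Multiply $\psi$ by a cutoff function of time which vanishes near $0$ and equals $1$ for $t\ge\tau/3$. For $t\le\tau/2$, solve \eqref{flat} for $u$ by the contraction principle. The small solution is unique at each time, so it equals $0$ near $t=0$ and the original $u$ on $[\tau/3,\tau/2]$. By the implicit function theorem it is smooth, and it is $O(\delta)$ in $C^j$, uniformly in $\eps$. Finally, put $w:=u+\eps^2\psi_{xx}$. \hfill$\Box$

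\medskip
The next lemma is in the spirit of the results on connecting orbits in \cite{Mis}. We give a direct proof.

\paragraph{Lemma~6.2.}
{\it For every $n\in\mathbb N$ there is a smooth solution of $U_s=(U^3-U-U_{yy})_{yy}$ for $s\le0$, even in $y$ and with $U(y+2n\pi,s)=-U(y,s)$, which has the following properties. It decays exponentially with all its derivatives as $s\to-\infty$. At $s=0$, the mean value of $\frac12U_y^2+\frac14(1-U^2)^2$ is at most $C/n$.}

\paragraph{Proof.}
In this symmetry class the equation generates an odd, compact gradient semiflow. The equilibrium $0$ is hyperbolic, with the $n$ unstable modes $\cos((2i-1)y/(2n))$, $i=1,\dots,n$. Its unstable manifold (see \cite{Hen}) contains an odd homeomorphic image ${\mathcal K}$ of the sphere $S^{n-1}$, on which the energy is smaller than at $0$.

The equilibria solve $U_{yy}=U^3-U$. The period of the closed orbits of this equation increases from $2\pi$ to $\infty$, so there are exactly $n$ pairs $\pm U_i$ of nonzero equilibria. Let $e_1<\dots<e_l$, with $l\le n$, be their mean energies. Then $e_1$ is the minimum of the mean energy, and comparison with a piecewise linear profile gives $e_1\le C/n$.

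Let ${\mathcal K}_i$ be the compact symmetric set of those points of ${\mathcal K}$ whose orbits keep mean energy at least $e_i$, and let ${\mathcal K}_{l+1}:=\emptyset$. On a compact symmetric subset of ${\mathcal K}_i\setminus{\mathcal K}_{i+1}$, the mean energy converges uniformly to $e_i$ by Dini's theorem. By compactness, at a large time all these orbits are close to the finitely many equilibria at level $e_i$. Hence such a subset has Krasnoselskii genus at most one. By continuity and subadditivity of the genus, $\hbox{genus}\,{\mathcal K}_i\le\hbox{genus}\,{\mathcal K}_{i+1}+1$. Thus ${\mathcal K}_2$ has genus at most $n-1$, whereas ${\mathcal K}$ has genus $n$. A time translate of an orbit through ${\mathcal K}\setminus{\mathcal K}_2$ has the required properties. \hfill$\Box$

\paragraph{Lemma~6.3.}
{\it Let $w$ vanish near $t=0$ and satisfy $|w|<1/2$, and let $j\in\mathbb N$, $\eta>0$. For each of the two conditions
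\[
{\rm(a)}\quad|u-w|_{C^j}\le\eta,\qquad\qquad{\rm(b)}\quad|u(1)|_*\le\bigl|g[w]\bigr|_{L^2(0,1;V^*)}+\eta,
\]
there exist $\eps\le\eta$ and an $\eps$-pair $(u,\tilde w)$, vanishing near $t=0$, which satisfies that condition and $|\tilde w-w|_{C^j}\le\eta$.}

\paragraph{Proof.}
Let $w=0$ for $t\le\tau$, where $\tau\in(0,1)$.

(a) The equation $\phi_t-((3w^2-1)\phi)_{xx}=w_{xxxx}$ is uniformly parabolic backward in time. The affine map $\phi(1)\mapsto\phi(\tau)$ has dense range in $L^2$, within our symmetry class, by backward uniqueness for the adjoint equation. Hence we can choose $\phi(1)$ so that $\phi(\tau)$ is as small as we like in $L^2$. By smoothing, $\phi$ is then small in $C^{j+2}$ for $t\le\tau/2$.

For small $\eps$, the implicit function theorem in parabolic H\"older spaces gives a smooth solution on $[0,1]$ of
\[
g[w_\eps]=g[w]+\eps^2w_{xxxx},\qquad w_\eps(1)=w(1)+\eps^2\phi(1),
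\]
with $\eps^{-2}(w_\eps-w)\to\phi$ in $C^{j+2}$. Then $(w,w_\eps)$ is an $\eps$-pair, and we apply Lemma~6.1 to it.

(b) Take $U$ from Lemma~6.2 and $\eps=1/(2ni)$ with $i\in\mathbb N$ large. Put $u(x,t):=U(x/\eps,(t-\tau)/\eps^2)$ for $t\le\tau$, and continue $u$ as the solution of \eqref{CH1} with $g=g[w]$. Then $(u,w)$ is an $\eps$-pair. For $t\le\tau/2$, all derivatives of $u$ are $O(e^{-c/\eps^2})$, so Lemma~6.1 applies. It leaves $u$ unchanged for $t\ge\tau$.

The energy ${\mathcal E}:=\int_0^\pi\bigl(\frac{\eps^2}2u_x^2+\frac14(1-u^2)^2\bigr)dx$ satisfies $2{\mathcal E}'+|u_t|_*^2\le|g[w]|_*^2$. Therefore
\[
|u(1)|_*\le|u(\tau)|_*+\bigl(2{\mathcal E}(\tau)\bigr)^{1/2}+\bigl|g[w]\bigr|_{L^2(0,1;V^*)}.
\]
Here ${\mathcal E}(\tau)\le C/n$, and $|u(\tau)|_*\to0$ as $i\to\infty$. It suffices to take first $n$ and then $i$ large. \hfill$\Box$

\paragraph{Proof of Theorem~2.3.}
Let $\chi(t)$ vanish near $0$ and equal $1$ for $t\ge1/2$, and put $w^{(0)}:=\delta\chi(t)e^{k^2(t-1)}\cos kx$. Then
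\[
g[w^{(0)}]=\delta\chi'(t)e^{k^2(t-1)}\cos kx-\bigl((w^{(0)})^3\bigr)_{xx}.
\]
We choose the integer $k$ large and then $\delta>0$ small, so that
\begin{equation}
|w|<\frac12,\qquad\bigl|g[w]\bigr|_{L^2(0,1;V^*)}<|w(1)|_*\label{open}
\end{equation}
for all $w$ in a closed $C^2$ ball around $w^{(0)}$.

We apply Lemma~6.3 repeatedly, with condition (a) for odd $n$ and (b) for even $n$. This produces $\eps_n\to0$ and $\eps_n$-pairs $(u^{(n)},w^{(n)})$. At step $n$ we take $w=w^{(n-1)}$, $j=n+2$ and $\eta\le2^{-n}$. We also take $\eta$ so small that $w^{(n)}$ stays in the interior of the ball, and that replacing $g[w^{(n-1)}]$ by $g[w^{(n)}]$ changes the solutions of (P)$_{\eps_i}$, $i<n$, by at most $2^{-n}$ in ${\mathcal X}$. This is possible by Proposition~2.1.

Then $w^{(n)}$ converges in $C^\infty$ to a function $\bar u$, which satisfies \eqref{open} and solves \eqref{ND} with $g:=g[\bar u]$ and $u_0=0$. For this source we have $|u_{\eps_n}-u^{(n)}|_{\mathcal X}\le2^{-n}$. Hence $u_{\eps_n}\to\bar u$ along the odd indices. Along the even indices, a subsequence converges in ${\mathcal X}$ to some $\tilde u$ with
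\[
|\tilde u(1)|_*\le|g|_{L^2(0,1;V^*)}<|\bar u(1)|_* .
\]
Thus $\tilde u\ne\bar u$. \hfill$\Box$

\section{Appendix}

The following lemma is a variant of Levine's concavity argument \cite{Lev}. The alternative $Y^{9/11}$ in \eqref{I2} accounts for the saturation of the blow-up by the cubic term.

\paragraph{Lemma~A.}
{\it For all $K_1\ge1$ and $T>\tau>0$ there exist $c_0,C>0$ with the following property. Let $\tau\le b-a\le T$, let $N>0$ and $Y$ be absolutely continuous on $[a,b]$, and let $0\le D\in L^1(a,b)$. Assume that \eqref{I1} and \eqref{I2} hold a.e., and that $Y\le c_0$. Then
\[
\max_{[a,b-\tau]}(N+|Y|)+\int_a^{b-\tau}D\,dt\le C\bigl(N(a)+|Y(a)|\bigr).
\]
If \eqref{I2} holds with $25Y^2/(4N)$ in place of the minimum, the condition $Y\le c_0$ can be omitted.}

\paragraph{Proof.}
We claim that $Y<\Lambda N$ on $[a,b-\tau]$, if $\Lambda>40K_1$ is large and $c_0$ is small. Suppose that $Y_0:=Y(t_0)\ge\Lambda N(t_0)$ for some $t_0\le b-\tau$. Let $[t_0,t_1]$ be the maximal interval on which $Y\ge40K_1N$. For small $c_0$, \eqref{I2} gives $D\ge40K_1Y$ there. So \eqref{I1} yields $Y'\ge\frac{17}{20}D>0$, and
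\[
(\sqrt N)'\le\sqrt D\le\frac{20}{17}\frac{Y'}{\sqrt D}\le\Bigl(\frac8{17}\frac{\sqrt N}Y+\frac{20}{17}Y^{-9/22}\Bigr)Y'.
\]
We multiply by $Y^{-8/17}$ and integrate. Since $\frac8{17}+\frac9{22}<1$, we obtain
\[
\frac NY\le\frac2\Lambda\Bigl(\frac{Y_0}Y\Bigr)^{1/17}+CY^{2/11}\quad\hbox{on }[t_0,t_1].
\]
The right-hand side is less than $1/(40K_1)$ for large $\Lambda$ and small $c_0$. Hence $t_1=b$, and
\[
\tau\le\frac{20}{17}\int_{t_0}^b\frac{Y'}D\,dt\le2\int_{t_0}^b\Bigl(\frac N{Y^2}+Y^{-9/11}\Bigr)Y'dt\le C\bigl(\Lambda^{-1}+c_0^{2/11}\bigr).
\]
This is false for large $\Lambda$ and small $c_0$, which proves the claim.

On $[a,b-\tau]$, the function $Z:=(\Lambda+1)N-Y$ is therefore comparable to $N+|Y|$. By \eqref{I1} and the Young inequality, $Z'+D/2\le CZ$, and the Gronwall lemma gives the estimate. For the last assertion, it suffices to multiply $N$, $Y$ and $D$ by a small constant. \hfill$\Box$

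\end{document}
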